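\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MinParity}{\mathrm{MinParity}}
\newcommand{\MaxParity}{\mathrm{MaxParity}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Lexicographic products preserve positionality]{A short proof that lexicographic products preserve positionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casares, Ohlmann, Skrzypczak and Walukiewicz [Logical Methods in Computer Science 2026] proved that prefix-independent positional objectives, in games with neutral transitions, are closed under min-lexicographic products indexed by arbitrary ordinals and under max-lexicographic products indexed by countable ordinals.
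We give a single short proof of both theorems, starting from the definition of a game.
It constructs no universal graph and makes no induction on the index set.
As a result, it applies to products indexed by any linear order, and in particular to uncountable max-lexicographic products.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context: Positionality and lexicographic products}

In a game on an edge-coloured graph, Eve and Adam build an infinite path, and Eve wins when its sequence of colours lies in a prescribed objective.
The objective is \emph{positional} if, in every game, Eve can win from all of her winning region by fixing one outgoing edge at each of her vertices.
Throughout this note, graphs have arbitrary cardinality and may contain neutral edges, and objectives are prefix-independent.

\para{Finite products.}
A lexicographic product combines objectives over disjoint sets of colours by ranking them: a play is judged by the most important objective whose colours keep appearing.
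Finite products of trivial objectives are the parity objectives, which are positional by~\cite{EJ91,Mos91}.
Ohlmann~\cite{Ohl23} characterised positionality by the existence of well-ordered monotone universal graphs, and deduced that all finite products of positional objectives are positional.

\para{Infinite products.}
Gr\"adel and Walukiewicz~\cite{GW06} treated Min-Parity with priorities in $\omega$, on vertex-coloured graphs.
The general result is due to Casares, Ohlmann, Skrzypczak and Walukiewicz~\cite{COSW26}.
Their main theorem says that min-lexicographic products over any ordinal $\alpha$ preserve positionality.
To prove it, they define a graph whose vertices are pairs of transfinite sequences.
They verify that it is well-ordered and monotone and satisfies the product, establish how it behaves under composition, sums and restriction, and then obtain its universality by induction on $\alpha$.
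A separate induction handles max-lexicographic products over countable ordinals.
We know of no other proof of these theorems.
Sun's recent theorem on unions~\cite{Sun26} is related, but it is limited to countably many $\mathbf{\Pi}^0_3$ objectives.

\subsection{Contributions}

We prove that products over \emph{any linear order} preserve positionality (Theorem~\ref{thm:main}).
Ordinals give the min-lexicographic products of~\cite{COSW26}, and reversed ordinals give the max-lexicographic ones.
The proof relies on no earlier result about games.

\para{The argument.}
Positionality amounts to the following property: the vertices of any graph whose paths are all winning can be well-ordered so that the paths remain winning when one may slide down the order between consecutive edges.
We show that a graph with no such order contains a \emph{core}, in which the part reachable from each vertex still has no such order (Lemma~\ref{lem:core}).
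We also show that deleting the edges of the most important objective cannot make such an order appear (Lemma~\ref{lem:delete}).
Inside a core, any given component of the product can therefore be neutralised: either we can reach a more important colour, or we can move to a smaller core where that component is absent.
Doing so again and again, for each component met on the way, produces a losing path.

\para{Relation to earlier proofs.}
Most ingredients have precedents.
Theorem~\ref{thm:safe} is Ohlmann's characterisation~\cite{Ohl23}, in a form close to the $\eps$-completions of Casares and Ohlmann~\cite{CO25}.
We reprove it with Ohlmann's subset game and his folding of strategies, which goes back to~\cite{EJ91}.
The order is extracted as in Zermelo's well-ordering argument~\cite{Zer04}, a device also used in~\cite[Lemma~4.1]{Sun26}.
Lemmas~\ref{lem:core} and~\ref{lem:delete} are counterparts of~\cite[Lemma~4.5 and Theorem~5.2]{Ohl23}.
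The idea of finding a losing path in a decreasing sequence of bad subgraphs comes from~\cite[Section~4.3]{COSW26}, as does the contracted graph in Lemma~\ref{lem:delete}.
A walk through nested cores also appears in~\cite[Section~3.4]{Sun26}, where it follows an enumeration of the objectives.

What we add is twofold.
First, ordering the given graph, instead of mapping it to a graph designed in advance, removes the transfinite construction of~\cite{COSW26} together with all the lemmas about it.
Second, the alternative above holds for every component and is needed only for those already met, so the index set need not be well-ordered or countable.

\para{Structure of the paper.}
Section~\ref{sec:prelims} gives the definitions and restates positionality in terms of well-orders.
Section~\ref{sec:products} states and proves the theorem.

\section{Preliminaries and safe orders}\label{sec:prelims}

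\para{Graphs.}
Let $C$ be a set of colours and let $\eps\notin C$ be the \emph{neutral} letter.
A \emph{graph} $G$ over $C$ has a set $V(G)$ of vertices and a set of edges $u\re{c}v$, with $u,v\in V(G)$ and $c\in C\cup\{\eps\}$.
Sinks are allowed.
The \emph{label} of a sequence of edges is the word formed by their letters.
A \emph{subgraph} is obtained by deleting vertices and edges.
We write $G[v]$ for the restriction of $G$ to the vertices reachable from $v$, including $v$.

\para{Objectives.}
An \emph{objective} is a set $W\subseteq C^\omega$ such that $cw\in W\iff w\in W$ for all $c\in C$ and $w\in C^\omega$.
An infinite word over $C\cup\{\eps\}$ is \emph{winning} for $W$ if erasing its neutral letters leaves either a finite word or a word of $W$.
This property is unaffected by changing a finite prefix or inserting neutral letters.
A graph \emph{satisfies} $W$ if all its infinite paths have winning labels, in which case its subgraphs satisfy $W$ too.

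\para{Games.}
We use the conventions of~\cite{COSW26}.
A \emph{$W$-game} is a graph without sinks in which each vertex belongs to Eve or to Adam.
A \emph{strategy} selects an outgoing edge after each finite path ending in a vertex of Eve.
It is \emph{positional} if the selection depends only on that last vertex.
It \emph{wins from $x$} if all infinite paths from $x$ consistent with it have winning labels.
The objective $W$ is \emph{positional} if each $W$-game has a positional strategy that wins from every vertex from which some strategy wins.

\para{Safe orders.}
Let $\geq$ be a well-order on $V(G)$.
A \emph{sliding path} is an infinite sequence of edges $u_n\re{c_n}v_n$ of $G$ such that
\[
 u_0\re{c_0}v_0\ \geq\ u_1\re{c_1}v_1\ \geq\ u_2\re{c_2}v_2\ \geq\ \cdots .
\]
The well-order is \emph{safe} for $W$ if all sliding paths have winning labels, and $G$ is \emph{$W$-sortable} if it has a safe well-order.

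\begin{thm}[after Ohlmann~\cite{Ohl23}]\label{thm:safe}
An objective $W$ is positional if and only if every graph satisfying $W$ is $W$-sortable.
\end{thm}

\begin{proof}
Let $W$ be positional and let $G$ satisfy $W$.
Give the vertices of $G$ to Adam.
For each non-empty $A\subseteq V(G)$, add a fresh vertex $A$ for Eve, with edges $v\re{\eps}A$ and $A\re{\eps}v$ for all $v\in A$.
Eve wins this game from all of $V(G)$ by always returning to the vertex Adam has just left, since the play is then a finite or infinite path of $G$ with neutral detours.
So some positional strategy $\sigma$ wins from all of $V(G)$; let $\sigma(A)\in A$ be its move at $A$.
Enumerate $V(G)$ by setting
\[
 x_\beta=\sigma(A_\beta),\qquad\text{where } A_\beta=V(G)\setminus\{x_\gamma\mid\gamma<\beta\},
\]
for as long as $A_\beta$ is non-empty, and order the vertices by their subscripts.
If $v\geq x_\beta$, then $v\in A_\beta$, so the two moves $v\re{\eps}A_\beta\re{\eps}x_\beta$ are consistent with $\sigma$.
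Inserting such moves turns any sliding path into a play consistent with $\sigma$.
Hence the order is safe.

For the converse, take a $W$-game, and fix a strategy $\tau_x$ winning from $x$ for each vertex $x$ that has one.
Let $T$ be the graph whose vertices are the finite paths that start in such an $x$ and are consistent with $\tau_x$, including the empty path at $x$.
It has an edge $p\re{c}pe$ whenever $pe\in V(T)$ and the edge $e$ carries the letter $c$.
Then $T$ satisfies $W$, so it has a safe order.
For a vertex $y$ of the game, let $m(y)$ be the least element of $V(T)$ that ends in $y$, if there is one.
If $y$ belongs to Eve, let her play at $y$ the edge $e$ with $m(y)e\in V(T)$, or any edge if $m(y)$ is undefined.

Consider a play $e_0e_1\cdots$ consistent with this positional strategy, where $e_n$ is $y_n\re{c_n}y_{n+1}$ and Eve can win from $y_0$.
Then $m(y_0)$ is defined.
If $m(y_n)$ is defined, then $m(y_n)e_n$ is a vertex of $T$, whoever owns $y_n$, and it ends in $y_{n+1}$.
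Thus $m(y_{n+1})$ is defined and
\[
 m(y_n)\re{c_n}m(y_n)e_n\ \geq\ m(y_{n+1}).
\]
So $c_0c_1\cdots$ labels a sliding path of $T$, and is winning.
\end{proof}

\section{Lexicographic products over linear orders}\label{sec:products}

\subsection{Definitions and statement of the result}

\para{Setting.}
Fix a linearly ordered set $I$, pairwise disjoint sets of colours $(C_i)_{i\in I}$ with union $C$, and objectives $W_i\subseteq C_i^\omega$.
A letter or an edge has \emph{index} $i$ if its colour is in $C_i$; neutral ones have no index.
For an infinite word $w$ over $C\cup\{\eps\}$, let $\pi_i(w)$ be its subword of letters of index $i$.
As in~\cite{COSW26}, we call $w$ \emph{$i$-supported} if it has infinitely many letters of index $i$ and only finitely many letters of index $<i$.
This holds for at most one $i$.
The \emph{lexicographic product} of the family is the objective
\[
 W=\{w\in C^\omega\mid \text{for some } i\in I,\ w \text{ is $i$-supported and } \pi_i(w)\in W_i\}.
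\]

\begin{thm}\label{thm:main}
If every $W_i$ is positional, then so is their lexicographic product $W$.
\end{thm}

\subsection{Applications: min- and max-lexicographic products}

When $I$ is an ordinal $\alpha$, the definition of $W$ is exactly that of the min-lexicographic product in~\cite{COSW26}.
Now let $I$ be $\alpha$ with its order reversed.
A word is then $\lambda$-supported if and only if $\lambda$ occurs infinitely often among its indices and is their $\limsup$ in the usual order of $\alpha$.
So $W$ is the max-lexicographic product of~\cite{COSW26}.

\begin{cor}
For every ordinal $\alpha$, min-lexicographic and max-lexicographic products of $\alpha$-indexed families of positional objectives are positional.
\end{cor}

Taking $C_i=\{i\}$ and letting each $W_i$ be empty or full shows that, for any $A\subseteq I$, the words that are $i$-supported for some $i\in A$ form a positional objective.
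This covers the objectives $\omega$-B\"uchi, $\MinParity_\alpha$ and $\MaxParity_\alpha$ of~\cite{COSW26}, the last one now without the assumption that $\alpha$ is countable.

\subsection{Safe orders for lexicographic products}

We now prove Theorem~\ref{thm:main}.
Assume that every $W_i$ is positional.
From here on, ``winning'', ``safe'' and ``sortable'' refer to $W$ unless we say otherwise.

\para{Cores.}
A \emph{core} is a non-empty graph $H$ such that $H[v]$ is unsortable for every $v\in V(H)$.

\begin{lem}\label{lem:core}
Every unsortable graph has a subgraph that is a core.
\end{lem}

\begin{proof}
Suppose that no subgraph of $G$ is a core.
We remove the vertices of $G$ in stages indexed by ordinals.
At stage $\beta$, let $G_\beta$ be the restriction of $G$ to the remaining vertices.
If it is non-empty, then it is not a core, so some $G_\beta[x_\beta]$ is sortable.
Remove the vertices of $G_\beta[x_\beta]$ and give them \emph{rank} $\beta$.
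Eventually every vertex has a rank, and no edge leads to a vertex of greater rank.

Order $V(G)$ by rank, and within rank $\beta$ by a safe order of $G_\beta[x_\beta]$.
This is a well-order.
Along a sliding path the rank never increases, so it is eventually equal to some $\beta$.
From then on we have a sliding path of $G_\beta[x_\beta]$, whose label is winning.
Hence $G$ is sortable.
\end{proof}

\para{Deleting a least index.}
Let $G-i$ denote the graph $G$ with its edges of index $i$ deleted.

\begin{lem}\label{lem:delete}
Let $G$ satisfy $W$ and have no edge of index $<i$.
If $G-i$ is sortable, then so is $G$.
\end{lem}

\begin{proof}
Write $x\leadsto u$ if $G-i$ has a path, possibly empty, from $x$ to $u$.
Let $K$ be the graph on $V(G)$ with an edge $x\re{c}v$ whenever $c\in C_i$ and $x\leadsto u\re{c}v$ in $G$ for some $u$.
An infinite path of $K$ expands to a path of $G$ with some label $w$, and its own label is $\pi_i(w)$.
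The word $w$ is winning and $i$-supported, so $\pi_i(w)\in W_i$.
Thus $K$ satisfies $W_i$, and by Theorem~\ref{thm:safe} it has a well-order $\geq_K$ that is safe for $W_i$.

Let $s(u)$ be the $\geq_K$-least vertex $x$ such that $x\leadsto u$.
By definition:
\begin{enumerate}
 \item $u\geq_K s(u)$ for every vertex $u$;
 \item $s(u)\geq_K s(v)$ for every edge $u\re{c}v$ of $G-i$;
 \item $s(u)\re{c}v$ is an edge of $K$ for every edge $u\re{c}v$ of $G$ of index $i$.
\end{enumerate}
Well-order $V(G)$ by comparing the values of $s$ under $\geq_K$, and breaking ties with a safe order of $G-i$.
Consider a sliding path $(u_n\re{c_n}v_n)_{n<\omega}$ for this order, with label $w$.
In the sequence
\[
 s(u_0),\ s(v_0),\ s(u_1),\ s(v_1),\ \dots
\]
an increase for $\geq_K$ can occur only from $s(u_n)$ to $s(v_n)$ with $c_n\in C_i$, by~(2) and the choice of the order.
There are two cases.
\begin{itemize}
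 \item If $\pi_i(w)$ is finite, this sequence is eventually constant.
 A suffix of the sliding path is then a sliding path of $G-i$ for its safe order, so $w$ is winning.
 \item Otherwise, let $m<n$ be consecutive positions of letters of index $i$ in $w$.
 Using~(1), we get $v_m\geq_K s(v_m)\geq_K s(u_n)$.
 By~(3), the edges $s(u_n)\re{c_n}v_n$ with $c_n\in C_i$ therefore form a sliding path of $K$, and so $\pi_i(w)\in W_i$.
 Since $w$ has no letter of index $<i$, it is winning.\qedhere
\end{itemize}
\end{proof}

\para{Building an unsupported path.}
The two lemmas suffice to conclude.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:safe}, we must show that every graph $G$ satisfying $W$ is sortable.
Suppose that $G$ is not.
By Lemma~\ref{lem:core} it contains a core $H$, and we place a token on a vertex of $H$.
The token will only move along edges of $H$, and $H$ will only be replaced by cores that are subgraphs of it and contain the token.

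With the token on $v$, we \emph{treat} an index $i$ as follows.
\begin{itemize}
 \item[(a)] If $H[v]$ has an edge of index $<i$, move the token to such an edge and across it.
 \item[(b)] Otherwise, $H[v]-i$ is unsortable by Lemma~\ref{lem:delete}, so it contains a core $H'$ by Lemma~\ref{lem:core}.
 Move the token within $H[v]$ to a vertex of $H'$, and replace $H$ by $H'$.
 After this, the token never crosses an edge of index $i$.
\end{itemize}

We proceed in rounds $0,1,2,\dots$.
A round begins by moving the token to a non-neutral edge of $H[v]$ and across it.
There is such an edge, as otherwise every well-order of $H[v]$ would be safe.
We then list the finitely many indices that the token has seen so far, and treat each of them once.

The token traces an infinite path of $G$ with infinitely many non-neutral edges.
As $G$ satisfies $W$, its label is $i$-supported for some $i$.
Once seen, the index $i$ is treated in every later round.
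Case~(b) never applies to it, because $i$ occurs infinitely often.
So case~(a) applies infinitely often, and the path has infinitely many edges of index $<i$.
This contradicts its label being $i$-supported.
\end{proof}

\begin{rem}[Universal graphs]
In~\cite{COSW26}, positionality is handled through universal graphs, one cardinal $\kappa$ at a time.
Our proof also works at that level.
Consider graphs without neutral edges.
An ordered graph is \emph{monotone} if $u\geq v\re{c}v'\geq u'$ implies $u\re{c}u'$.
A graph is \emph{$\kappa$-universal} for an objective if it satisfies the objective and every graph with fewer than $\kappa$ vertices that satisfies it has an edge-preserving map into it.
Assume only that each $W_i$ has a well-ordered monotone $\kappa$-universal graph $U_i$.
Then $W$ has one too, as follows.

Let $G$ be the disjoint union of all graphs satisfying $W$ whose vertex set is an ordinal below $\kappa$.
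The proof above applies Lemma~\ref{lem:delete} only to graphs $H[v]$, which here have fewer than $\kappa$ vertices.
Hence the graph $K$ of that lemma maps into $U_i$.
Order its vertices by their images, breaking ties by any well-order.
By monotonicity, a sliding path of $K$ yields a path of $U_i$ with the same label, so this order is safe for $W_i$.
That was the only use of the positionality of $W_i$, so $G$ has a safe order.
Now add an edge $u\re{c}u'$ whenever $u\geq v\re{c}v'\geq u'$ in $G$.
The resulting graph is well-ordered and monotone, and it contains $G$.
Each of its infinite paths has the label of a sliding path of $G$, so it is $\kappa$-universal for $W$.
\end{rem}

\section{Conclusions}

The closure theorems for finite, min-lexicographic and max-lexicographic products are instances of one statement, whose proof needs only that the indices be linearly ordered.
The proof is by contradiction, and although it yields universal graphs, it does not describe them.
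For an explicit description in the min-lexicographic case, one should still turn to~\cite{COSW26}.

Lemma~\ref{lem:core} holds for every prefix-independent objective, and the positionality of the components enters only through Lemma~\ref{lem:delete}.
It would be interesting to know which other ways of combining objectives admit a lemma of this kind, with a view to Kopczy\'nski's question on unions of positional objectives~\cite{Kop08}.

\end{document}
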